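# Gauge symmetry and wave propagation of the massless DKP field single out the Lyra torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless Duffin–Kemmer–Petiau (DKP) fields are minimally coupled to a Lyra manifold with arbitrary torsion. We find that the spin 1 field has a nontrivial gauge symmetry, of any differential order, only when the torsion has Lyra's gradient form. The same torsion is the only one that preserves the full gauge symmetry of higher forms. Any traceless part of the torsion gives the spin 1 field a ghost. In four dimensions strong hyperbolicity also holds only for the Lyra torsion, and almost every other torsion makes the Cauchy problem ill posed.

## 1 Introduction

Whether light can feel the torsion of space-time is an old question in gravitation. In Riemann–Cartan geometry, minimal coupling brings the undifferentiated potential into the field strength, and the usual gauge transformation ceases to be a symmetry [1, 2]. The common response is to admit only manifestly gauge invariant couplings [3, 4]. Hojman, Rosenbaum, Ryan and Shepley (HRRS) [5] deformed the symmetry instead. They assumed $\delta A_\mu=c_\mu{}^\nu\partial_\nu\Lambda$ with $c$ invertible, required the field strength to be invariant, and found that the torsion must come from the gradient of a scalar. Their model was later extended and reworked [6–8], but its uniqueness rests on those two assumptions.

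Casana, de Melo and Pimentel [9] met a torsion of this form in Lyra geometry [10], where it arises from the scale functions. They coupled the massless DKP field [11] to it, gave particular solutions of the gauge condition, and concluded that the gauge symmetry survives.

Two questions remain. First, another torsion might admit a less evident symmetry, which contains higher derivatives, depends on the field, or changes the field strength. We shall see that in two dimensions a higher derivative symmetry does exist. Second, a theory that has lost its gauge symmetry might still be healthy, as Proca's is. The model without gauge symmetry has been considered in Einstein–Cartan theory [12], and the Velo–Zwanziger method [13] has been applied to a massive vector field with totally antisymmetric torsion [14]. We know of no such analysis for the massless field with general torsion.

Our objective is to answer both questions. Sections 2 and 3 set up the geometry and the action. Section 4 determines when gauge symmetry exists, with no ansatz. Section 5 obtains the characteristics and the energy of the spin 1 field for the remaining torsions. Some comments close the paper.

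## 2 The Lyra geometry with arbitrary torsion

A Lyra manifold of dimension $n$ carries a metric $g_{\mu\nu}$ and a positive scale function $\phi$. Tensor components refer to the coframe $\theta^\mu=\phi\,dx^\mu$ [15]. The invariant metric is $\hat g=g_{\mu\nu}\theta^\mu\theta^\nu$, with signature $(-+\dots+)$.

Products of forms, contractions $\iota$, formal adjoints $\dagger$ and integrals all refer to $\hat g$. We write $|\alpha|^2=\langle\alpha,\alpha\rangle$, which may be negative, and $\xi^2=|\xi|^2$ for covectors. The background is smooth and fixed.

We allow any metric connection $\tilde\Gamma$. Its torsion is

$$\tilde\tau_{\mu\nu}{}^\rho=\tilde\Gamma^\rho{}_{\mu\nu}-\tilde\Gamma^\rho{}_{\nu\mu}-\phi^{-1}(\delta^\rho_\mu\partial_\nu-\delta^\rho_\nu\partial_\mu)\ln\phi ,$$

and $\phi=1$ gives a general Riemann–Cartan space-time. For a one-form $\xi$ put

$$\mathsf T\xi=-\tfrac12\tilde\tau_{\mu\nu}{}^\rho\,\xi_\rho\,\theta^\mu\wedge\theta^\nu ,$$

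and extend $\mathsf T$ to all forms as an antiderivation vanishing on functions. The antisymmetrized covariant derivative is then

$$D\equiv\theta^\mu\wedge\nabla_\mu=d+\mathsf T. \tag{1}$$

We split the torsion into its trace and traceless parts,

$$\mathsf T\xi=v\wedge\xi+\mathsf S\xi,\qquad \iota_\mu\mathsf S\theta^\mu=0,\qquad \sigma\equiv dv. \tag{2}$$

The traceless part is detected by the identity

$$\xi\wedge\mathsf T\xi=0\ \text{ for all }\xi\quad\Longleftrightarrow\quad\mathsf S=0. \tag{3}$$

Indeed, $\xi\wedge\mathsf T\xi=\xi\wedge\mathsf S\xi$. If this vanishes identically, polarization gives $\xi\wedge\mathsf S\theta^\mu+\theta^\mu\wedge\mathsf S\xi=0$, and contraction with $\iota_\mu$ leaves $(n-1)\mathsf S\xi=0$.

The connection used in [9] has $\mathsf S=0$ and $v=-d\ln\bar\phi$, where $\bar\phi$ is a second scale function. We therefore say that the torsion is of *Lyra type* on an open set when $\mathsf S=0$ and $\sigma=0$ there. Locally it then has the form just given, which is also the HRRS form.

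A point is of *type I* if $\mathsf S=0$ near it and $\sigma\neq0$ at it. It is of *type II* if $\mathsf S\neq0$ at it. An open set on which the torsion is not of Lyra type contains a point of type I or II.

## 3 The massless DKP field with general torsion

The minimally coupled Harish-Chandra Lagrangian is

$$\mathcal L=i\bar\psi\gamma\beta^\mu\nabla_\mu\psi-i\nabla_\mu\bar\psi\beta^\mu\gamma\psi-\bar\psi\gamma\psi .$$

We let $\psi=(A,F)$ consist of a $p$-form and a $(p+1)$-form, and set

$$\xi_\mu\beta^\mu(A,F)=(i\,\iota_\xi F,\,-i\,\xi\wedge A),\qquad \gamma(A,F)=(0,F).$$

These matrices obey the DKP algebra, together with $\beta^\mu\gamma+\gamma\beta^\mu=\beta^\mu$ and $\gamma^2=\gamma$. For $n=4$, the values $p=0$ and $p=1$ give the spin 0 and spin 1 sectors of [9].

In this representation

$$\mathcal L=\langle F^*,DA\rangle+\langle DA^*,F\rangle-\langle F^*,F\rangle .$$

The field $F$ is auxiliary, and real and imaginary parts decouple. It is thus enough to study a real form $A$ with the conventionally normalized action and equation of motion

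$$I=-\tfrac12\int|DA|^2,\qquad D^\dagger DA=0. \tag{4}$$

For $p=0$ the torsion drops out of (4), so from now on $p\ge1$.

Principal symbols are taken with $\partial\to\xi$. Thus $D$ has symbol $\xi\wedge$ and $D^\dagger$ has symbol $-\iota_\xi$.

## 4 Local gauge symmetry

### 4.1 Invariance of the field strength

By a *gauge generator* we mean a linear differential operator $R$ from functions to $p$-forms, with smooth coefficients and any finite order, such that $\delta A=R\Lambda$ gives $\delta I=0$ for all $A$ and all compactly supported $\Lambda$. Equivalently,

$$D^\dagger DR=0. \tag{5}$$

A symmetry with several parameters is a collection of such generators.

Put $\mathcal F=DR$. From (5),

$$D^\dagger\mathcal F=0,\qquad \mathcal F^\dagger\mathcal F=R^\dagger D^\dagger DR=0 .$$

Suppose $\mathcal F\ne0$, and let $f(x,\xi)$ be its principal symbol. The two identities give $\iota_\xi f=0$ and $|f|^2=0$.

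For timelike $\xi$, the first equation places $f$ in the exterior algebra of the spacelike hyperplane $\xi^\perp$, where the metric is positive definite. The second then gives $f=0$. A polynomial in $\xi$ that vanishes on the timelike cone vanishes identically, which is a contradiction. We conclude:

**Result 1.** *For every $n$, $p$ and torsion, each gauge generator satisfies $DR=0$. In DKP language, $\gamma\,\delta\psi=0$.*

The form $\delta\psi=(1-\gamma)\Phi$ adopted in [9], and the invariance of the field strength required in [5], are therefore consequences of the Lorentzian signature.

### 4.2 On the solution of the gauge condition

If $\mathsf S=0$, then $D=d+p\,v\wedge$ on $p$-forms. For the Lyra torsion this is $D=\bar\phi^{\,p}\,d\,\bar\phi^{-p}$. The general local solution of $D\,\delta A=0$ is thus

$$\delta A=\bar\phi^{\,p}\,d\lambda, \tag{6}$$

with $\lambda$ an arbitrary $(p-1)$-form. For $p=1$ it reads $\Phi_\mu=(\bar\phi/\phi)\,\partial_\mu\Lambda$, which is the HRRS transformation written in the Lyra frame. It holds for arbitrary $\phi$, $\bar\phi$ and $\Lambda$.

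We now prove the converse. Let $R$ be a generator for an arbitrary torsion, with principal symbol $r$. By Result 1, $dR=-\mathsf TR$, and hence also $d\,\mathsf TR=0$. The leading terms of these two identities are

$$\xi\wedge r=0,\qquad \xi\wedge\mathsf Tr=0 .$$

For $\xi\neq0$ the first gives $r=\xi\wedge\lambda$. Since $\mathsf T$ is an antiderivation, the second becomes

$$\xi\wedge\mathsf T\xi\wedge\lambda=0. \tag{7}$$

The space $\xi\wedge\Lambda^{p-1}$ has dimension $\binom{n-1}{p-1}$. We call the gauge symmetry *complete* at $x_0$ if there are that many generators near $x_0$ whose principal symbols are linearly independent at $(x_0,\xi_0)$ for some $\xi_0\neq0$. This is the amount of symmetry of the free theory, and (6) provides it.

Assume completeness, with $p\le n-2$. Linear independence is an open condition, so (7) holds for every $\lambda$ and all $(x,\xi)$ near $(x_0,\xi_0)$. A three-form whose product with every $(p-1)$-form vanishes is zero, because $p+2\le n$. Hence $\xi\wedge\mathsf T\xi=0$ on an open set of $\xi$, and so for all $\xi$. By (3), $\mathsf S=0$ near $x_0$.

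Now apply $d+p\,v\wedge$ to $DR=0$. This gives $\sigma\wedge R=0$, so $\sigma\wedge\xi\wedge\lambda=0$ for the same $\xi$ and $\lambda$. As before $\sigma\wedge\xi=0$ for all $\xi$, and therefore $\sigma=0$.

For $p=1$, a single generator with nonzero principal symbol is already complete. Every open set on which $R$ is not identically zero contains a point where its principal symbol on that set is nonzero. So $\mathsf S$ and $\sigma$ vanish on a dense subset of the support of $R$, and by continuity on all of it.

**Result 2.** *Let $1\le p\le n-2$. The gauge symmetry is complete at a point if and only if the torsion is of Lyra type near that point, and all gauge variations are then locally given by (6). For the spin 1 field in $n\ge3$, every gauge generator vanishes wherever $\mathsf S\ne0$ or $\sigma\ne0$.*

Field dependent symmetries offer no escape. Suppose $\int\langle D^\dagger DA,R[A]\Lambda\rangle=0$ for all $A$. Differentiating this identity at a solution $A_*$ shows that $R[A_*]$ obeys (5). For $p=1$, the transformation therefore vanishes on shell wherever $\mathsf S\neq0$ or $\sigma\ne0$. The same argument applies at $A_*=0$ to any interacting theory whose quadratic action is a sum of copies of (4), such as minimally coupled Yang–Mills theory.

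Neither restriction in Result 2 can be dropped.

- Take $n=2$, $p=1$, $\mathsf S=0$ and $\sigma\ne0$. For any one-form $b$, define $h$ by $Db=h\sigma$. Then $\delta A=b-(dh+hv)$ satisfies $D\,\delta A=0$. This is a second order gauge symmetry for a torsion not of Lyra type.
- Take $p=2$ in Minkowski space, with $\mathsf T\xi=\xi_1\,dt\wedge dx^1$. Then $\mathsf S\ne0$, yet $\delta A=dt\wedge d\Lambda$ is a symmetry. For higher forms an incomplete symmetry can thus survive.

## 5 The spin 1 sector

In this section $p=1$ and $n\ge4$.

### 5.1 Characteristics

The principal symbol of (4) is that of Maxwell theory and is degenerate for every $\xi$. To find the true characteristics we use a Stueckelberg field. On functions define

$$D_0\Lambda=d\Lambda+v\Lambda,\qquad \Box_0=D_0^\dagger D_0,\qquad G\Lambda\equiv DD_0\Lambda=\mathsf S(D_0\Lambda)+\Lambda\sigma .$$

Write $A=a+D_0\Lambda$ and $\chi=D_0^\dagger a$, and consider the system

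$$D^\dagger(Da+G\Lambda)+D_0\chi=0,\qquad G^\dagger(Da+G\Lambda)=0. \tag{8}$$

Applying $D_0^\dagger$ to the first equation and using the second gives $\Box_0\chi=0$. The condition $\chi=0$ is thus propagated by a wave equation, and when it holds $A$ solves (4).

Conversely, given a solution $A$ of (4), solve $\Box_0\Lambda=D_0^\dagger A$ locally and set $a=A-D_0\Lambda$. This solves (8) with $\chi=0$, and $\Lambda$ is unique up to a solution of $\Box_0\Lambda=0$. So (8) adds to (4) only two scalar wave modes, both on the light cone.

For the Lyra torsion $G=0$, and (8) is a system of ordinary wave equations for $a$. Otherwise the principal symbol of $G$ is

$$\kappa=\sigma\quad\text{(type I)},\qquad \kappa=\mathsf S\xi\quad\text{(type II)} .$$

Up to the signs of its rows, the principal symbol of (8) is

$$P(\xi)=\begin{pmatrix}\xi^2\,\mathbb 1_n&\iota_\xi\kappa\\ \langle\iota_\xi\kappa,\cdot\,\rangle&|\kappa|^2\end{pmatrix}. \tag{9}$$

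For type II all entries have order two. For type I the symbol is understood in the sense of Douglis and Nirenberg [16], with blocks of orders $2,1,1,0$. The identity $|\xi\wedge\kappa|^2+|\iota_\xi\kappa|^2=\xi^2|\kappa|^2$ gives

$$\det P=-(\xi^2)^{n-1}Q(\xi),\qquad Q(\xi)\equiv-|\xi\wedge\kappa|^2. \tag{10}$$

For timelike $\xi$ we have $Q\ge0$, with equality only if $\xi\wedge\kappa=0$. By (3) and $\sigma\neq 0$ respectively, $Q$ is a nonzero quartic for type II and a nonzero quadratic for type I. We also note from (9) that

$$\dim\ker P(\xi)\le1\quad\text{if }\ \xi^2\neq0. \tag{11}$$

Fix a unit timelike covector $N$ and write $\xi=k+\omega N$, with $k$ a real unit covector orthogonal to $N$. Strong hyperbolicity requires [17] that $\det P(N)\ne0$, that all roots $\omega$ of $\det P$ be real, and that each be *semisimple*, meaning that $\dim\ker P$ equals its multiplicity. By (11), a multiple root off the light cone is never semisimple. Such a root cannot belong to the two auxiliary modes.

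### 5.2 Energy and degrees of freedom

Near a spacelike hypersurface with $Q(dt)\ne0$, take Gaussian coordinates $\hat g=-dt^2+h$. With bold letters for spatial forms, write

$$A=A_0\,dt+\mathbf A,\qquad \mathsf T\,dt=dt\wedge\mathbf c+\mathbf m,\qquad \mathsf T\mathbf A=dt\wedge L\mathbf A+M\mathbf A .$$

Then $DA=dt\wedge\mathbf E+\mathbf b+A_0\mathbf m$, where

$$\mathbf E=\dot{\mathbf A}-\mathbf dA_0+A_0\mathbf c+L\mathbf A,\qquad \mathbf b=\mathbf{dA}+M\mathbf A .$$

The momentum conjugate to $\mathbf A$ is the density of $\mathbf E$, and $A_0$ has no velocity. With $\rho=\operatorname{div}\mathbf E+\langle\mathbf c,\mathbf E\rangle$, the Hamiltonian for compactly supported data is

$$H=\int\Big[\tfrac12|\mathbf E|^2+\tfrac12|\mathbf b+A_0\mathbf m|^2-\langle\mathbf E,L\mathbf A\rangle-A_0\,\rho\Big].$$

For type I we have $\mathbf m=0$, and $A_0$ imposes $\rho=0$. Preservation of this constraint gives $\langle\sigma,DA\rangle=0$, which is the second equation of (8). The smeared constraint $\int\epsilon\rho$ generates $\delta\mathbf E=0$ and $\delta\mathbf b=-\epsilon\,\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the spatial part of $\sigma$. The bracket of the two constraints is therefore, up to sign, multiplication by $|\boldsymbol\sigma|^2=Q(dt)\neq0$. They form a second class pair, and $n-2$ degrees of freedom remain.

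For type II we have $|\mathbf m|^2=Q(dt)>0$. The equation for $A_0$ is now algebraic,

$$A_0=\frac{\rho-\langle\mathbf m,\mathbf b\rangle}{|\mathbf m|^2}.$$

The data $(\mathbf A,\mathbf E)$ are free, so there are $n-1$ degrees of freedom, and

$$H=\int\Big[\tfrac12|\mathbf E|^2+\tfrac12|\mathbf b|^2-\langle\mathbf E,L\mathbf A\rangle-\frac{(\rho-\langle\mathbf m,\mathbf b\rangle)^2}{2|\mathbf m|^2}\Big]. \tag{12}$$

The term in $(\operatorname{div}\mathbf E)^2$ has the sign opposite to that of Proca theory.

Let $\epsilon(x)$ be a bump function of small support. The data $\mathbf A=0$, $\mathbf E=\epsilon\cos(\lambda x^1)\,\mathbf dx^1$ give $H=-c\lambda^2+O(\lambda)$ with $c>0$.

Next choose coordinates so that $\mathbf dx^1\wedge\mathbf dx^2$ is not proportional to $\mathbf m$ on the support. For $\mathbf E=0$ the integrand of (12) is half the squared norm of the part of $\mathbf b$ orthogonal to $\mathbf m$. The data $\mathbf A=\epsilon\cos(\lambda x^1)\,\mathbf dx^2$ then give $H=c'\lambda^2+O(\lambda)$ with $c'>0$.

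**Result 3.** *On a non-characteristic spacelike hypersurface the field has $n-2$ degrees of freedom for type I and $n-1$ for type II. For type II the extra mode is always a ghost: $H$ is unbounded below, and also above, on uniformly bounded data supported in an arbitrarily small region.*

### 5.3 Vector torsion in four dimensions

Let $n=4$ and consider a point of type I. In a suitable orthonormal frame, with $\xi=\xi_a\theta^a$, either

$$\sigma=e\,\theta^0\wedge\theta^3+b\,\theta^1\wedge\theta^2,\qquad Q=b^2(\xi_0^2-\xi_3^2)+e^2(\xi_1^2+\xi_2^2),$$

or

$$\sigma=(\theta^0+\theta^3)\wedge\theta^1,\qquad Q=(\xi_0-\xi_3)^2 .$$

A quadratic form with $Q(N)>0$ has real roots $\omega$ for all $k$ exactly when it has only one positive square. This happens for $e=0$ and in the null case, that is, when $\sigma\wedge\sigma=0$ and $|\sigma|^2\ge0$.

In both cases $Q$ and its gradient vanish at the spacelike covector $\theta^2$. This gives a multiple root off the light cone. Type I is therefore never strongly hyperbolic.

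### 5.4 Traceless torsion in four dimensions

At a point of type II, define $K(\xi)=*(\xi\wedge\mathsf S\xi)$. This is a nonzero quadratic map with

$$\langle K(\xi),\xi\rangle=0,\qquad Q=|K|^2. \tag{13}$$

At a zero of $K$, both $Q$ and its gradient vanish. A timelike zero of $Q$ is a zero of $K$.

Suppose $Q$ is *hyperbolic* with respect to a timelike $N$. This means that $Q(N)\ne0$ and that $Q(k+\omega N)$ has real roots $\omega_1(k)\le\dots\le\omega_4(k)$ for every $k\in S^2$. The roots are continuous, and $\omega_j(-k)=-\omega_{5-j}(k)$. We use two standard facts on hyperbolic polynomials [18, 19].

- **(G1)** The component $C$ of $\{Q\neq0\}$ containing $N$ is a convex cone, and $Q$ is hyperbolic with respect to every $u\in C$. Moreover, $\xi+su\in C$ exactly when $s$ exceeds the largest root of $s\mapsto Q(\xi+su)$.
- **(G2)** The lowest nonzero homogeneous term of the Taylor expansion of $Q$ at any real point is hyperbolic with respect to every $u\in C$.

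Let $V^+$ be the open timelike half-cone containing $N$.

**First step: either $K$ vanishes on infinitely many real rays, or $\omega_2\equiv\omega_3$.**

Assume that $K$ vanishes on only finitely many rays. Removing them from $V^+$ leaves a connected set on which $Q>0$. This set lies in $C$, so $V^+\subset C$ by convexity.

The boundary $\partial C$ consists of the rays through $k+\omega_4(k)N$, with $k\in S^2$. On it $K$ is null, and it is nonzero except for finitely many $k$. A sphere with finitely many points removed is connected, so $K$ has a fixed time orientation there. Replacing $K$ by $-K$ if necessary, $K\in\overline{V^+}$ on $\partial C$. As $K$ is even, the same holds on $-\partial C$.

Take $\xi\notin C\cup(-C)$ and $u\in V^+$. By (G1), the line $\xi+su$ meets $-\partial C$ at some $s_1\le0$ and $\partial C$ at some $s_4\ge0$. Consider the function

$$s\longmapsto\langle K(\xi+su),u\rangle .$$

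Its quadratic coefficient is $\langle K(u),u\rangle=0$, so it is *affine*. It is nonpositive at $s_1$ and $s_4$, and hence at $s=0$. Since $u\in V^+$ is arbitrary, $K(\xi)\in\overline{V^+}$.

Thus $Q\le0$ outside $C\cup(-C)$. But if $\omega_2(k)<\omega_3(k)$, the points between these two roots lie outside $C\cup(-C)$ and have $Q>0$. Therefore $\omega_2\equiv\omega_3$.

**Second step: there is a multiple root off the light cone.**

If $\omega_2\equiv\omega_3$, this function is continuous and odd on $S^2$. It vanishes at some $k$, and $\omega=0$ is the required root.

Otherwise $K$ vanishes on infinitely many real rays, each of which gives a multiple root. We must show that they cannot all be null. Suppose that they are. Then $Q>0$ on $V^+$, so again $V^+\subset C$.

The complex projective light cone is $\mathbb P^1\times\mathbb P^1$, and conjugation exchanges the two factors. The components of $K$ restrict to it as forms of bidegree $(2,2)$. They do not all vanish identically, since $K=\xi^2c$ with constant $c$ contradicts (13).

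Their greatest common divisor $q$ can be taken real, so it has bidegree $(j,j)$. The cofactors have finitely many common zeros. Hence $j\geq1$, and $q$ has infinitely many real zeros. If $j=2$, then $K=qc$ on the cone with constant $c\neq0$, again contradicting (13). So $q$ is a real linear function of $\xi$ whose kernel is a timelike hyperplane.

Write $\xi=(y,z)$ orthogonally, with $y\in\mathbb R^{1,2}$ and this hyperplane at $z=0$. On it $K$ vanishes whenever $y^2=0$, so $K(y,0)=y^2(c,c')$. Equation (13) forces $c=0$. Also $c'\neq0$, for otherwise $K$ would have non-null zeros. We rescale $K$ so that $c'=-1$. Using (13) once more,

$$K=\big(zw,\,-\langle y,w\rangle\big),\qquad w=Jy+zb,\qquad \langle y,Jy\rangle=y^2,$$

for some linear map $J$ and vector $b$. Consequently

$$Q=z^2|w|^2+\big(y^2+z\langle y,b\rangle\big)^2 .$$

Expand $Q$ at $(y_0,0)$, with $y_0\ne0$ null, in the increment $(\eta,\zeta)$. The lowest term is

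$$Q_0=|Jy_0|^2\zeta^2+\ell^2,\qquad \ell=2\langle y_0,\eta\rangle+\langle y_0,b\rangle\,\zeta .$$

Here $|Jy_0|^2\ge0$, because $Jy_0$ is orthogonal to the null vector $y_0$. By (G2), $Q_0$ is hyperbolic with respect to every element of $V^+$. A sum of two independent squares is not hyperbolic, so $Q_0=\ell^2$, and $\ell$ has no zero in $V^+$.

The vector $(2y_0,\langle y_0,b\rangle)$ that represents $\ell$ is therefore not spacelike. Its squared norm is $\langle y_0,b\rangle^2$, so $\langle y_0,b\rangle=0$. This holds for all null $y_0$, whence $b=0$. But then $K$ vanishes at the spacelike covector $(0,1)$, which is the desired contradiction.

Together with (11) and Section 5.3, this proves:

**Result 4.** *Let $n=4$. At every point of type I or II, and for every timelike $N$, at least one of the following holds: $N$ is characteristic; some root $\omega$ is not real; some real root off the light cone is not semisimple. Hence (8) is strongly hyperbolic on an open set if and only if the torsion is of Lyra type there.*

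### 5.5 Generic torsion

In four dimensions $\mathsf S$ ranges over $\mathbb R^{20}$. We show that both alternatives of the first step are exceptional.

For fixed $\xi\neq0$, the linear map $\mathsf S\mapsto\xi\wedge\mathsf S\xi$ is onto the three-dimensional space $\xi\wedge\Lambda^2$. The pairs $(\mathsf S,\xi)\in\mathbb R^{20}\times S^3$ with $K(\xi)=0$ thus form a vector bundle of rank 17 over $S^3$, which is a manifold of dimension 20. Its projection to $\mathbb R^{20}$ is proper. By Sard's theorem the regular values form an open set of full measure, and over each of them $K$ vanishes on finitely many rays.

If $\omega_2\equiv\omega_3$, the discriminant of $Q$ in $\omega$ vanishes identically, so $Q$ has a repeated factor. Having a repeated factor is a closed algebraic condition on $\mathsf S$ that does not involve $N$. It is not always satisfied. The axial torsion $\mathsf S\xi=*(\theta^3\wedge\xi)$ gives $K=\pm(\xi^2\theta^3-\xi_3\xi)$, and so

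$$Q=(\xi_0^2-\xi_1^2-\xi_2^2-\xi_3^2)(\xi_0^2-\xi_1^2-\xi_2^2). \tag{14}$$

Therefore, for $\mathsf S$ in an open set of full measure, $Q$ is not hyperbolic with respect to any timelike covector. Every non-characteristic timelike $N$ then has a non-real root $\omega_*$ for some $k$.

By the Lax–Mizohata theorem [20], a Kovalevskian system with smooth coefficients whose Cauchy problem is well posed in $C^\infty$ near a point has only real characteristic roots there. So the Cauchy problem for (8) is ill posed.

For constant torsion in Minkowski space the instability can be seen directly in (4). The full determinant of (8) has leading part $\pm\det P$. There are thus exact plane waves with wave covector $\lambda k+\Omega(\lambda)N$, where $\Omega/\lambda$ tends to $\omega_*$, or to its conjugate, as $\lambda\to\infty$.

On these waves $\Box_0$ acts as multiplication by a nonzero number for large $\lambda$, since $\omega_*^2\neq1$. Hence $\chi=0$, and $A$ solves (4). Also $A\neq0$, since $A=0$ would give $\Box_0\Lambda=-\chi=0$ and then $\Lambda=0$, $a=0$.

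**Result 5.** *Let $n=4$. For $\mathsf S$ in an open dense set of full measure, whatever the trace $v$, the Cauchy problem for (8) is ill posed on every non-characteristic spacelike hypersurface through the point. For such a constant torsion in Minkowski space, (4) has plane wave solutions whose growth rate increases linearly with the wave number.*

The exceptional set is not empty, because (14) is hyperbolic.

The dimension is also essential. For $n=5$, put $\varpi=\theta^1\wedge\theta^2+\theta^3\wedge\theta^4$ and

$$\mathsf S(\omega\theta^0+k)=\omega\varpi+\tfrac12\,\theta^0\wedge\iota_k\varpi .$$

By $U(2)$ symmetry we may take the unit covector $k$ to be $\theta^1$, and we find

$$Q=(\omega^2-\tfrac12)^2+\omega^4-\omega^2 .$$

Its four roots, given by $\omega^2=(2\pm\sqrt2)/4$, are real and simple. On the light cone $Q=|\iota_\xi\kappa|^2=\tfrac14$, so $P$ has rank two and a four-dimensional kernel, matching the multiplicity in (10). All roots are thus real and semisimple, and the alternatives of Result 4 fail in five dimensions. The ghost of Result 3 remains.

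## 6 Conclusions and perspectives

We have shown that the compatibility found in [9] characterizes the Lyra torsion. For the minimally coupled spin 1 field on an open set of a four-dimensional space-time, the following are equivalent:

1. the torsion is of Lyra type;
2. every open subset contains a region with a nonzero gauge generator, of any order;
3. the gauge fixed equations are strongly hyperbolic;
4. all characteristic roots lie on the light cone.

The equivalence of the first two statements holds in every dimension $n\geq3$. It removes both assumptions of the HRRS derivation, and it extends to $p$-forms with $p\le n-2$ when the symmetry is complete.

The loss of gauge symmetry does not lead to a healthy Proca-like theory. Any axial or tensor part of the torsion produces a ghost, and in four dimensions almost every such torsion also produces instabilities of arbitrarily fast growth.

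Our analysis treats the torsion as an external field, so it does not cover symmetries that also transform the background. We have not classified the exceptional type II torsions with hyperbolic $Q$, nor the incomplete symmetries of higher forms. These problems, and the back reaction of the field on the scale functions, are natural next steps.
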